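\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Ent}{{\rm H}}
\newcommand{\KL}{{\rm D}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\dft}{{\rm def}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\one}{{\bf 1}}

\title[Counting colored hypergraphs with hereditary properties]
{A Sharp Threshold for Counting Hypergraphs and Colored Hypergraphs
with Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishigami (2007) showed that a hereditary property $\cP$ of $q$-colored
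$k$-uniform hypergraphs has $2^{(\ex(n,\cP)+o(1))\binom nk}$ members on
$[n]$, where $\ex(n,\cP)$ is the largest entropy per edge of a product set
contained in $\cP$. The error term there depends on $\cP$. We prove a
uniform version. There is an explicit threshold $m^*(n)$, of order
$(\log n)^{1/(k-1)}$, such that for large $n$, all $m\le(1-\varepsilon)m^*(n)$
and all $\cP$, the number of members is at most
$$2^{\ex(m,\cP)\binom nk},$$
with no error term, unless $2^{\ex(m,\cP)}$ is an integer $\ell<q$. In that
case the optimal correction factor is $\binom q\ell^{(1+o(1))\binom n{k-1}}$.
Above the threshold the worst error in the exponent has order $n^k$, and we
find its leading constant. We also give a bound in which $k$ and $q$ may
grow with $n$. The proofs use entropy and random lists.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Notation and statement of the main results}
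Let $k,q\ge2$ and $C=[q]=\{1,\dots,q\}$. We write $\log$ for $\log_2$.
A {\bf $(k,C)$-graph} on $V$ is a map $\binom Vk\to C$, and the $k$-subsets
of $V$ are its {\bf edges}. A {\bf hereditary property} is a family $\cP$ of
$(k,C)$-graphs closed under relabeling and deleting vertices. Its members on
$[n]$ form the set $\cP_n$, which we always assume to be nonempty.

A {\bf box} on $V$ is a set of $(k,C)$-graphs of the form
$B=\prod_{e\in\binom Vk}L_e$, with nonempty {\bf lists} $L_e\subset C$.
It is {\bf good} if $B\subset\cP$. Put
$$\ex(m,\cP):=\max\Big\{\log|B|\Big/\tbinom mk:\ B\text{ is a good box on }[m]\Big\}.$$
The main theorem of Ishigami \cite{I07} states that, for fixed $k$, $q$ and $\cP$,
\begin{equation}\label{ish}
|\cP_n|=2^{(\ex(n,\cP)+o(1))\binom nk}.
\end{equation}
The lower bound $|\cP_n|\ge2^{\ex(n,\cP)\binom nk}$ is immediate, and
$\ex(m,\cP)$ is non-increasing in $m$ by averaging. So (\ref{ish}) amounts to
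an upper bound for $|\cP_n|$ in terms of $\ex(m,\cP)$, with $m$ tending to
infinity sufficiently slowly. We determine how fast $m$ may grow and how
large the error is. Define
$$\gap(n,m):=\max_{\cP}\Big(\log|\cP_n|\Big/\tbinom nk-\ex(m,\cP)\Big),$$
where $\cP$ runs over all hereditary properties of $(k,C)$-graphs.

Let $\Ent$ denote entropy in bits. For a probability vector $p=(p_1,\dots,p_q)$
and $\beta\ge1$ put $Z_\beta(p):=\sum_jp_j(j^\beta-(j-1)^\beta)$. Define
$$\kappa_q:=\sup_{p,\ \beta\ge1}\frac{2^{\beta\Ent(p)}}{Z_\beta(p)},
\qquad m^*(n):=\Big(\frac{k!\,\log n}{\log\kappa_q}\Big)^{1/(k-1)}.$$

\begin{thm}[Main Theorem]\label{main}
Fix $k,q\ge2$ and $\varepsilon>0$. Let $k<m\le(1-\varepsilon)m^*(n)$, and let
$\cP$ be any hereditary property.
\begin{enumerate}
\item[(i)] If $2^{\ex(m,\cP)}\notin[q-1]$ and $n\ge n_0(k,q,\varepsilon)$, then
$$|\cP_n|\le2^{\ex(m,\cP)\binom nk}.$$
\item[(ii)] If $2^{\ex(m,\cP)}=\ell\in[q-1]$, then
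$$|\cP_n|\le\ell^{\binom nk}\binom q\ell^{(1+o(1))\binom n{k-1}},$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $m$ and $\cP$.
\item[(iii)] The bound in {\rm(ii)} is best possible. For each $\ell\in[q-1]$
there is a hereditary property $\cQ$ such that $\ex(m,\cQ)=\log\ell$ for all
$m\ge m_0(k,q)$, and
$|\cQ_n|\ge\frac12\ell^{\binom nk}\binom q\ell^{\binom{n-1}{k-1}}$ for all large $n$.
\end{enumerate}
\end{thm}

The range of $m$ is best possible as well. For $c>0$ let
$$\Gamma_q(c):=\sup_{p,\ \beta\ge1}\Big(\Ent(p)-\frac{c+\log Z_\beta(p)}{\beta}\Big).$$
This function is non-negative (let $p_1=1$ and $\beta\to\infty$) and
$1$-Lipschitz. It vanishes exactly when $c\ge\log\kappa_q$.

\begin{thm}\label{curve}
Fix $k,q\ge2$. If $m\to\infty$ and $k!\,(\log n)/m^{k-1}\to c\in(0,\infty)$,
then $\gap(n,m)\to\Gamma_q(c)$.
\end{thm}

The last theorem puts no restriction on $k$ or $q$. Throughout the paper
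$$r:=\binom mk,\qquad d:=\frac{r-1}{m-k}.$$

\begin{thm}\label{all}
For all $n\ge m>k\ge2$ and $q\ge2$,
$$\gap(n,m)\le\frac{10^6d^{12}(4q)^d\log^2q}{n}.$$
On the other hand, $\gap(n,m)\ge1/r$ whenever $n\le q^d/(4r)$.
\end{thm}

\subsection{Basic remarks}
Since $\gap(n,m)$ is non-decreasing in $m$, Theorems \ref{main} and \ref{curve} give
$$\gap(n,m)=\begin{cases}
(1+o(1))\dfrac kn\log\dbinom q{\lfloor q/2\rfloor}&\text{if }m_0\le m\le(1-\varepsilon)m^*(n),\\[2mm]
\Theta(1)&\text{if }(1+\varepsilon)m^*(n)\le m\le n.
\end{cases}$$
Taking any $m\to\infty$ in the first range recovers (\ref{ish}).
As $\Gamma_q(c)\ge\log q-c$, we also have $\gap(n,n)\to\log q$. Hence no
error term for (\ref{ish}) itself holds uniformly in $\cP$, and a uniform
statement has to use two scales $m$ and $n$.

For ordinary hypergraphs ($q=2$), part (i) applies whenever $\ex(m,\cP)>0$.
We show in Section \ref{lemmas} that $q\le\kappa_q<1.53q$.
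For $q=2$, optimizing over $\beta$ gives
$$\log\kappa_2=\max_{0<x<1/2}\Big(h\log\frac hx+(1-h)\log\frac{1-h}{1-2x}\Big),
\qquad h=\Ent(x,1-x).$$
Numerically $\kappa_2\approx2.264$, so $m^*(n)\approx1.697\log n$ for graphs.
This is smaller than $2\log n$, the clique number of a random graph.

For fixed $k$ and $m$ and $q\to\infty$, Theorem \ref{all} shows that the gap
becomes small at $n=q^{d+o(1)}$, and not earlier.

We leave open the behavior inside the window $m=(1+o(1))m^*(n)$, apart from
the fact that the gap tends to zero there. We also make no claim on how fast
$\ex(m,\cP)$ converges for an individual property.

\subsection{A brief history of the problem}
\subsubsection{Graphs}
For $k=q=2$, formula (\ref{ish}) was obtained by Erd\H{o}s, Frankl and
R\"odl \cite{EFR} in the monotone case, and by Alekseev \cite{A} and
Bollob\'as and Thomason \cite{BT} in the hereditary case. Alon, Balogh,
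Bollob\'as and Morris \cite{ABBM} improved the error to $n^{2-\varepsilon}$,
with $\varepsilon$ depending on the property. Their estimate concerns a fixed
graph property, and it neither implies nor follows from ours.

\subsubsection{Hypergraphs}
Kohayakawa, Nagle and R\"odl \cite{KNR} settled the case $k=3$, $q=2$.
Dotson and Nagle \cite{DN} treated all $k$ with two colors, and Ishigami
\cite{I07} treated all $k$ and $q$. These proofs rest on hypergraph regularity.

\subsubsection{Containers}
The container theorems of Balogh, Morris and Samotij \cite{BMS} and Saxton and
Thomason \cite{ST} led to new proofs and extensions of (\ref{ish}), due to
Terry \cite{T} and to Falgas-Ravry, O'Connell and Uzzell \cite{FOU}. These
enumeration theorems also have error $o(n^k)$ for a fixed property.
Forbidden graphs of growing order can be handled with the efficient container
lemmas of Balogh and Samotij \cite{BS} and Campos and Samotij \cite{CS}.
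Applied directly to our problem, these lemmas use fingerprints of size
$r^{\Theta(1)}n^{k-1/d}$. This is larger than the error in Theorem \ref{main},
and it is $o(n^k)$ only if $m^{k-1}=O(\log n/\log\log n)$.

\subsection{Entropy and random lists}
Our starting point is the argument of Kozma, Meyerovitch, Peled and Samotij
\cite{KMPS} for the volume of the metric polytope; see also \cite{KS}.
One reveals the edges meeting $s$ vertices, considers the remaining entropy
$a(s)$ of one edge, and bounds $a(s)$ in terms of its own decrement. The
function $a(s)$, inequality (\ref{chain}) below, and the plan of summing such
a recursion are taken from \cite{KMPS}.

To reach the threshold we replace the conditional distribution of each edge
by a random list, chosen by a variational problem whose value is $\kappa_q$.
A second moment computation, combined with a sequential coupling in the style
of Marton \cite{M}, shows that these lists usually form good boxes on $m$
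vertices. If the entropy is close to $\ex(m,\cP)$, then almost all lists have
the same size $\ell$. The lists are then essentially determined by those at
one vertex, which explains the factor in Theorem \ref{main}(ii).

\section{Statements of List Lemmas and Main Lemma}
\begin{sett}
We write $\KL(\cdot\|\cdot)$ for relative entropy in bits, and
$\|w\|_t:=(\Ex w^t)^{1/t}$ for $t>0$. We have
$\binom jk-1=\sum_{i=k}^{j-1}\binom i{k-1}$, and the summands are increasing
and at least $i$. Thus $d$ is non-decreasing in $m$, and
\begin{equation}\label{elem}
\binom jk\le1+d(j-k)\quad(k\le j\le m),\qquad k\le d,\quad m\le2d,\quad r\le2d^2.
\end{equation}
For fixed $k$ we have $d=(1+o(1))m^{k-1}/k!$ as $m\to\infty$.
\end{sett}

\begin{df}[Schemes]
A {\bf scheme} for a distribution $p$ on $C$ is a random pair $(L,w)$, with
$\emptyset\ne L\subset C$ and $w>0$, such that
\begin{equation}\label{scheme}
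\Ex\big[\one_{x\in L}/w\big]\le p(x)\qquad\text{for all }x\in C.
\end{equation}
The {\bf trivial scheme} has $w=1$ and $L=\{x\}$, with $x$ drawn from $p$.
A mixture of schemes for $p$ is again a scheme for $p$.
\end{df}

\begin{lem}[First List Lemma]\label{list1}
Every $p$ has a scheme such that $\Ex\log|L|\ge\Ent(p)$ and $w/|L|$ has density
$u{\rm e}^{-u}$ on $(0,\infty)$.
\end{lem}

\begin{lem}[Second List Lemma]\label{list2}
Given $q$, $c>0$, $\epsilon>0$ and $T\ge1$, there are $t\in(0,1]$ and $M\ge1$
such that every distribution $p$ on $C$ has a scheme satisfying
\begin{enumerate}
\item[(a)] $\Ex\log|L|\ge\Ent(p)-\Gamma_q(c)$;
\item[(b)] $\|w\|_t\le2^{c+\epsilon}$ and $\|w\|_T\le M$;
\item[(c)] $\Prob[x\in L]\ge p(x)/M$ for all $x\in C$.
\end{enumerate}
\end{lem}

\begin{df}[Defect and spread]
The {\bf defect} of a box $B$ is $\dft(B):=1-\max|B'|/|B|$, where $B'$ runs
over the good boxes contained in $B$, and the maximum is $0$ if there is none.
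If $B$ is not good then $\dft(B)\ge1/q$.

Let $|W|=N$ and $0<\alpha\le1$. Let $U$ be a random $m$-subset of $W$, which
may be undefined on part of the probability space. (There, all events
concerning $U$ fail and all quantities depending on $U$ are $0$.) We call $U$
{\bf $\alpha$-spread} given a random variable $\Omega$ if
$$\Prob[J\subset U\mid\Omega]\le\alpha^{-j}\binom mj\Big/\binom Nj
\qquad\text{for all }J\subset W\text{ with }k\le j=|J|\le m.$$
A uniformly random $m$-set independent of $\Omega$ has this property.
\end{df}

\begin{lem}[Main Lemma]\label{ML}
Let $\cP$ be hereditary, and let $X$ be a random member of $\cP$ on an $N$-set
$W$, with law $\mu$. For $e\in\binom Wk$ let $p_e$ be a distribution on $C$
and $(L_e,w_e)$ a scheme for $p_e$, these schemes being independent. Put
$$\delta:=\frac{\KL(\mu\,\|\bigotimes_ep_e)}{\binom Nk},\qquad
B_J:=\prod_{e\subset J}L_e,\qquad
\Pi_J:=\frac{\prod_{e\subset J}w_e}{\max_{e\subset J}|L_e|}.$$
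Suppose that $K,\tau>0$, $R\ge1$, $0<\alpha\le1$, $N\ge4Rm^2/\alpha$, and
\begin{equation}\label{tail}
\Prob\big[\Pi_J>KR^{j-k}\big]\le\tau\Big(\frac\alpha{2m}\Big)^{j-k}
\qquad\text{whenever }k\le j=|J|\le m.
\end{equation}
If $U$ is $\alpha$-spread given the schemes, then
$$\Ex\,\dft(B_U)\le3r^3d\,\alpha^{-k}(\tau+K\delta).$$
\end{lem}

These lemmas are proved in Section \ref{lemmas}. We also use the following
case of Baker's theorem \cite[Theorem 3.1]{B}, which is trivial for $q=2$.

\begin{thm}[Baker]\label{baker}
For each $q$ there is $c_q$ with the following property. If $r\ge2$ and
$n_2,\dots,n_q$ are integers with $|n_j|\le r$, then $|\sum_jn_j\log j|$ is
either $0$ or at least $r^{-c_q}$.
\end{thm}

\section{Proof of the Theorems}
\subsection{Conditioning}\label{cond}
Let $X$ be a uniformly random member of $\cP_n$, and put $\eta:=\ex(m,\cP)$.
The law of $X$ is invariant under permutations of $[n]$. For $0\le s\le n-k$ define
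$$a(s):=\Ent\big(X_e\mid X_f:\ f\subset e\cup S,\ f\ne e\big),$$
where $S$ is any $s$-set and $e$ is any edge disjoint from it. The function
$a$ is non-increasing, with values in $[0,\log q]$.

List the edges in order of their smallest vertex. If $\min e=s+1$, then all
other edges inside $e\cup[s]$ precede $e$. So the chain rule gives
\begin{equation}\label{chain}
\log|\cP_n|=\Ent(X)\le\sum_{s=0}^{n-k}\binom{n-s-1}{k-1}a(s).
\end{equation}
The coefficients sum to $\binom nk$, and each is at most $\frac kn\binom nk$.

Suppose that we have selected one scheme for each distribution on $C$, with
$\Ex\log|L|\ge\Ent(p)-\gamma$, and that (\ref{tail}) holds for all independent
families of selected schemes. Let $N\ge4Rm^2/\alpha$ and $s+N\le n-k$, and put
$$\delta_s:=a(s)-a(s+N),\qquad g(s):=a(s)-\eta-\gamma.$$
Fix an $s$-set $S$ and let $V=[n]\setminus S$. For an edge $e\subset V$, let
$p_e$ be the conditional law of $X_e$ given $(X_f:f\subset e\cup S,\ f\ne e)$.
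Given $X$, draw $(L_e,w_e)$ from the selected scheme for $p_e$, independently
for different $e$. Write $\Omega=(X,(L_e,w_e)_e)$. The law of $\Omega$ is
invariant under permutations of $V$, and $\Ex\log|L_e|\ge a(s)-\gamma$.

Let $W\subset V$ with $|W|=N$. Let $X^S$ record the colors of the edges in
$S\cup W$ that meet $S$. It determines $p_e$ for all $e\subset W$, so we may
apply Lemma \ref{ML} conditionally on $X^S$. The mean of $\binom Nk\delta$ is
$$\binom Nka(s)-\Ent(X|_W\mid X^S)\le\binom Nk\big(a(s)-a(s+N-k)\big)\le\binom Nk\delta_s.$$
Here we used that the joint entropy is at least the sum, over the edges, of
the entropy of one edge given all the others. Hence, for every $U\subset W$
that is $\alpha$-spread given $\Omega$,
\begin{equation}\label{defect}
\Ex\,\dft(B_U)\le3r^3d\,\alpha^{-k}(\tau+K\delta_s).
\end{equation}

Let $B$ be a box on $m$ vertices, and let $x=\log|B|-\eta r$, so that
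$x\le r\log q$. If $x\ge0$, then $\dft(B)\ge1-2^{-x}\ge x/(2r\log q)$ by
concavity. The last bound on $\dft(B)$ is trivial if $x<0$. Taking $U$
uniform in (\ref{defect}), we obtain
\begin{equation}\label{rec}
g(s)\le6r^3d\,\alpha^{-k}(\tau+K\delta_s)\log q.
\end{equation}

\subsection{The upper bounds in Theorems \ref{main} and \ref{curve}}
Fix $k$, $q$, $c>0$ and $0<\zeta\le1/20$, and assume
\begin{equation}\label{range}
2^{cd}\le n^{1-10\zeta}.
\end{equation}
Then $m,r,d\le n^{o(1)}$. We take $n$ large, and all estimates in this
subsection are uniform in $m$ and $\cP$. Select schemes by Lemma \ref{list2}
with $\epsilon=c\zeta$ and $T=4/\zeta$. Thus $\gamma=\Gamma_q(c)$ and
$2^{(c+\epsilon)d}\le n^{1-9\zeta}$. Set
$$K=n^\zeta,\quad R=n^{1-7\zeta},\quad\tau=n^{-3},\quad
\alpha=n^{-\zeta t/(4k)},\quad N=\lceil n^{1-5\zeta}\rceil.$$
Then $\alpha^{-k}\le n^{\zeta/4}$ and $N\ge4Rm^2/\alpha$.

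We check (\ref{tail}), writing $i=j-k$. By independence and (\ref{elem}),
$\|\Pi_J\|_t\le Mn^{(1-9\zeta)i}$. If $\zeta ti\ge3$, Markov's inequality
bounds the probability in (\ref{tail}) by
$n^{-2\zeta ti}\le n^{-3}n^{-\zeta ti}$, which suffices. Otherwise $i$ is
bounded, so $\|\Pi_J\|_T=O(1)$. The probability is then
$O((KR^i)^{-T})=O(n^{-4-i})$, which also suffices.

Now (\ref{rec}) and (\ref{defect}) give
\begin{equation}\label{two}
g(s)\le n^{-2}+n^{2\zeta}\delta_s,\qquad
\Prob[B_U\text{ is not good}]\le n^{-2}+n^{2\zeta}\delta_s.
\end{equation}
Let $s_1=\lceil n^{1-\zeta}\rceil$. If $s\le s_1$ and $g(s)>2n^{-2}$, the first
inequality yields $g(s+N)\le(1-\frac12n^{-2\zeta})g(s)$. Since $g(0)\le\log q$
and $\lfloor s_1/N\rfloor\ge n^{3\zeta}$, it follows that
\begin{equation}\label{decay}
a(s_1)\le\eta+\gamma+2n^{-2}.
\end{equation}
By (\ref{chain}), therefore, $\gap(n,m)\le\Gamma_q(c)+O(n^{-\zeta})$. In
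Theorem \ref{curve}, condition (\ref{range}) holds, for some $\zeta$, with any
positive constant smaller than the given limit. As $\Gamma_q$ is continuous,
the upper bound in that theorem follows.

We turn to Theorem \ref{main}(i) and (ii). Take $c=\log\kappa_q$, so that
$\gamma=0$. The hypothesis on $m$ implies (\ref{range}) for some
$\zeta=\zeta(\varepsilon)$. Define
$$\phi:=\eta+3n^{-2}-a(2s_1).$$
By (\ref{decay}), $\phi\ge n^{-2}$ and $a(s_1)-a(2s_1)\le\phi$.
If $\phi\ge n^{-\zeta/2}$, then (\ref{chain}) gives
$$\log|\cP_n|\Big/\tbinom nk\le a(2s_1)+O(n^{-\zeta})<\eta,$$
and we are done. So assume $\phi<n^{-\zeta/2}$.

By the pigeonhole principle there is $s\in[s_1,2s_1-N]$ with
$\delta_s\le n^{-3\zeta}\phi$. Fix this $s$, and let $S$, $V$, $W$, $\Omega$ be
as in Section \ref{cond}. By (\ref{two}),
\begin{equation}\label{facts}
\Ex\log|L_e|\ge\eta-\phi,\qquad\Prob[B_U\text{ is not good}]\le2\phi
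\end{equation}
for every edge $e\subset V$ and every $U\subset W$ that is $\alpha$-spread given $\Omega$.

\begin{claim}\label{size}
We have $\eta=\log\ell$ for some $\ell\in[q]$, and
$\Prob[|L_e|\ne\ell]\le n^{o(1)}\phi$.
\end{claim}

For $A_1\subset A\subset V$, let $\Sigma(A,A_1)$ be the family of the lists
$L_f$ with $f\subset V$ such that $|f\cap A|\ge2$ or $f\cap A_1\ne\emptyset$.

\begin{claim}\label{predict}
Fix $b\ge1$, and let $|A|=\lfloor n^{1/3}\rfloor$ and $|A_1|=b$. For each edge
$e\subset V\setminus A$ there is a function $\widehat L_e$ of $\Sigma(A,A_1)$ with
$$\Prob[\widehat L_e\ne L_e]\le O(\alpha^{b/2})+n^{\zeta/3}\phi.$$
\end{claim}

We first finish the proof using these claims. Part (i) follows from Claim
\ref{size}, because the bound is trivial when $\ell=q$. For (ii), fix $b$ so
large that $\alpha^{b/2}\le n^{-2}$. Fix $A$ and $A_1$ as in Claim
\ref{predict}, and write $\Sigma=\Sigma(A,A_1)$.

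\smallskip
{\it The entropy of $\Sigma$.}
Choose $A'\subset V\setminus A$ with $|A'|=|A|$, choose $v\in A'$, and let
$\Sigma'=\Sigma(A',\{v\})$. Only $O(n^{k-4/3})$ edges have two or more vertices
in $A\cup A'$. By Claim \ref{size}, each list has entropy at most
$\log\binom q\ell+o(1)$. Hence
$\Ent(\Sigma')\le(\log\binom q\ell+o(1))\binom n{k-1}$.

Apart from $O(n^{k-4/3})$ exceptions, the edges $f$ occurring in $\Sigma$ meet
$A_1$ and avoid $A'$. There are $O(n^{k-1})$ such edges. Each has
$\Ent(L_f\mid\Sigma')=o(1)$, by Fano's inequality and Claim \ref{predict} with
$b=1$. Therefore
\begin{equation}\label{side}
\Ent(\Sigma)\le\Big(\log\binom q\ell+o(1)\Big)\binom n{k-1}.
\end{equation}

{\it The entropy of an edge given $\Sigma$.}
Let $e\subset V\setminus A$, and let $L_e^*$ be a fresh sample from the scheme
for $p_e$. The list $L_e$ is not part of $\Sigma$, so $(L_e,\Sigma)$ and
$(L_e^*,\Sigma)$ have the same law. Thus
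$\Prob[L_e\ne L_e^*]\le2\Prob[L_e\ne\widehat L_e]$. Given the colors that define
$p_e$, the variables $X_e$, $L_e$, $L_e^*$ are independent, and $X_e$ has law
$p_e$. So Lemma \ref{list2}(c) gives
$$\Prob[X_e\notin L_e]\le M\sum_{x\in C}\Prob[x\in L_e^*\setminus L_e]
\le qM\,\Prob[L_e\ne L_e^*].$$
Consequently, outside an event of probability $\psi=O(n^{\zeta/3}\phi)=o(1)$,
we have $X_e\in\widehat L_e$ and $|\widehat L_e|=\ell$. Conditioning on whether
this event occurs, and using $\phi\ge n^{-2}$, we get
\begin{equation}\label{edge}
\Ent(X_e\mid\Sigma)\le\log\ell+\Ent(\psi,1-\psi)+\psi\log q\le\eta+n^{\zeta/2}\phi.
\end{equation}

{\it Summation.}
Let $V'=V\setminus A$ and $n'=|V'|=(1-o(1))n$. Reveal $\Sigma$, and then the
edges in $V'$ in order of their smallest vertex. A proportion $O(n^{-\zeta})$
of these edges meet the first $2s_1$ vertices of $V'$, and for them we use
(\ref{edge}). Every other edge contributes at most
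$a(2s_1)=\eta+3n^{-2}-\phi$. The terms involving $\phi$ have negative sum, so
$$\Ent(X|_{V'})\le\Ent(\Sigma)+(\eta+3n^{-2})\binom{n'}k.$$
Shearer's inequality \cite{CGFS}, applied to all $n'$-subsets of $[n]$, gives
$\Ent(X)/\binom nk\le\Ent(X|_{V'})/\binom{n'}k$. Together with (\ref{side}),
this proves (ii). \qed

\begin{proof}[Proof of Claim \ref{size}]
Put $\xi_e=\log|L_e|-\eta$ and $v=\Ex\xi_e^2$. For a fixed $m$-set $U\subset V$
let $F=\sum_{e\subset U}\xi_e$. Then $|F|\le r\log q$. By (\ref{facts}) and
symmetry, $\Ex F\ge-r\phi$ and $\Prob[F>0]\le2\phi$. Hence
$\Ex|F|\le5r\phi\log q$ and $\Ex F^2\le5r^2\phi\log^2q$.

Two distinct edges $e,e'\subset V$ belong to a family of $r+1$ edges in $V$
whose pairwise intersections all equal $e\cap e'$. Squaring the sum of $\xi$
over this family gives $0\le(r+1)v+(r+1)r\,\Ex\xi_e\xi_{e'}$ by symmetry, that
is, $\Ex\xi_e\xi_{e'}\ge-v/r$. So $\Ex F^2\ge rv-(r-1)v=v$, and $v\le n^{o(1)}\phi$.

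It follows that some $\ell\in[q]$ satisfies
$|\eta-\log\ell|\le\sqrt v\le n^{-\zeta/4+o(1)}$. By the definition of $\eta$,
the number $r(\eta-\log\ell)$ has the form in Theorem \ref{baker}. Since
$r\le n^{o(1)}$, it must be $0$. Finally, $|L_e|\ne\ell$ implies
$|\xi_e|\ge1/q$, so this event has probability at most $q^2v$.
\end{proof}

\begin{proof}[Proof of Claim \ref{predict}]
By symmetry we may choose the triple $(e,A,A_1)$ uniformly at random inside
$W$, independently of $\Omega$. Define
$$\Theta=(L_f:\ f\subset e\cup A,\ |f\cap A|\ge2),\qquad
y_v=(L_f:\ v\in f\subset e\cup\{v\})\quad(v\in A).$$
Write $y=(y_v)_{v\in A}$, and $y_{A_1}$ for its restriction to $A_1$. Both
$\Theta$ and $y_{A_1}$ are part of $\Sigma(A,A_1)$.

Given $(e,A,A_1,\Theta,y_{A_1})$, let $\Omega'$ be a conditionally independent
copy of $\Omega$, and let $\widehat L_e$ be a most likely value of $L_e$.
Primes will refer to $\Omega'$. We have
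$\Prob[\widehat L_e\ne L_e]\le\Prob[L'_e\ne L_e]$, and we bound the latter.
Let $A^==\{v\in A:y_v=y'_v\}$.

First we show that $A^=$ is usually large. Condition on $(e,A,\Theta)$, and let
$\nu$ be the law of $y$. Given also $A_1$, a pair $(y,y')$ has probability
$\nu(y)\nu(y')/\nu(y_{A_1})$ if $A_1\subset A^=$, and $0$ otherwise. Here
$\nu(y_{A_1})$ is the marginal probability. Since $y_{A_1}$ has at most
$2^{qkb}$ values, the event $\nu(y_{A_1})<\alpha^{b/2}$ has probability at most
$2^{qkb}\alpha^{b/2}$. A fixed set of fewer than $2\alpha|A|$ vertices contains
the random set $A_1$ with probability at most $(2\alpha)^b$. Therefore
$$\Prob[|A^=|<2\alpha|A|]\le2^{qkb}\alpha^{b/2}+\alpha^{-b/2}(2\alpha)^b=O(\alpha^{b/2}).$$

If $|A^=|\ge2\alpha|A|$, let $U$ be the union of $e$ and a uniformly random
$(m-k)$-subset of $A^=$. Otherwise leave $U$ undefined. Let $U^0$ be the union
of $e$ and a uniformly random $(m-k)$-subset of $A$. Since
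$|A^=|-m\ge\alpha|A|$ whenever $U$ is defined,
$$\Prob[J\subset U\mid\Omega,\Omega',e,A]\le\alpha^{-|J|}\,\Prob[J\subset U^0\mid e,A].$$
The pair $(e,A)$ is independent of $\Omega$, and $U^0$ is uniform in
$\binom Wm$. So $U$ is $\alpha$-spread given $\Omega$. By symmetry it is also
$\alpha$-spread given $\Omega'$.

By (\ref{facts}) and Claim \ref{size}, outside an event of probability
$$O(\alpha^{b/2})+4\phi+2r\alpha^{-k}n^{o(1)}\phi\le O(\alpha^{b/2})+n^{\zeta/3}\phi,$$
the set $U$ is defined, the boxes $B_U$ and $B'_U$ are good, and all their
lists have size $\ell$. By construction these boxes have the same list at every
edge other than $e$. Their union is therefore a good box, of size
$\ell^{r-1}|L_e\cup L'_e|$. This is at most $2^{\eta r}=\ell^r$, so $L_e=L'_e$.
\end{proof}

\subsection{The upper bound in Theorem \ref{all}}
Select the schemes of Lemma \ref{list1}, so that $\gamma=0$. With
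$M=120^{1/4}<4$ we have $\|w/|L|\|_4=M$ and $\|w\|_4\le Mq$. Thus
$\|\Pi_J\|_4\le M(Mq)^{d(j-k)}$. By Markov's inequality, (\ref{tail}) holds for
every $\Lambda>0$ with
$$\alpha=1,\qquad R=(2m)^{1/4}(Mq)^d,\qquad K=M\Lambda,\qquad\tau=\Lambda^{-4}.$$
Let $N=\lceil4Rm^2\rceil$ and $G=30r^3d$. Take $\Lambda=\delta_s^{-1/5}$ in
(\ref{rec}), or let $\Lambda\to\infty$ if $\delta_s=0$. This gives
$$g(s)\le G\,\delta_s^{4/5}\log q\qquad(s+N\le n-k).$$

For $i\ge0$, the integers $s$ with $2^{-i-1}<g(s)/\log q\le2^{-i}$ form an
interval $I_i$. If $s$ and $s+N$ both lie in $I_i$, then
$g(s)-g(s+N)\ge(2^{i+1}G)^{-5/4}$. Hence
$|I_i|\le2NG^{5/4}2^{(i+1)/4}\log q$, and
$$\sum_s\max\{g(s),0\}\le\sum_{i\ge0}2^{-i}|I_i|\log q\le6NG^{5/4}\log^2q.$$
By (\ref{chain}), $\gap(n,m)\le6kNG^{5/4}(\log^2q)/n$. By (\ref{elem}), we have
$k\le d$, $N\le29d^{9/4}(4q)^d$ and $G^{5/4}\le10^3d^{35/4}$. The stated bound
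follows. \qed

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $Q=\binom q\ell$, and label the $\ell$-subsets of $C$ as $C_i$,
$i\in\mathbb Z_Q$. For a vertex set $V$, let ${\mathcal K}(V)$ be the group of
all functions $z:\binom Vk\to\mathbb Z_Q$ of the form
$$z(e)=\sum_{f\in\binom e{k-1}}F(f),\qquad F:\binom V{k-1}\to\mathbb Z_Q.$$
Let $\cQ$ be the union of the boxes $B^z=\prod_eC_{z(e)}$ over all $V$ and all
$z\in{\mathcal K}(V)$. This property is hereditary. Distinct functions $F$
supported inside $[n-1]$ give distinct $z$, as one sees at the edges containing
$n$. So $|{\mathcal K}([n])|\ge Q^{\binom{n-1}{k-1}}$.

Let $\wt(z)$ be the number of edges at which $z\ne0$, and let $N=|V|$. We show
that, for fixed $0<\rho<1$,
\begin{equation}\label{code}
\sum_{0\ne z\in{\mathcal K}(V)}\rho^{\wt(z)}\to0\qquad(N\to\infty).
\end{equation}
The argument is the familiar averaging proof of coboundary expansion; compare
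\cite{MW}. For disjoint $k$-sets $\{u_1,\dots,u_k\}$ and $T=\{v_1,\dots,v_k\}$,
$$\sum_{I\subset[k]}(-1)^{|I|}z\big(\{v_i:i\in I\}\cup\{u_i:i\notin I\}\big)=0,$$
since each value of $F$ that occurs does so twice, with opposite signs. So $z$
is determined by its values on the edges meeting any given $k$-set $T$. If
$\wt(z)=j$, then by averaging some $T$ meets at most $k^2j/N$ edges at which
$z\ne0$. Thus a nonzero $z$ has weight at least $N/k^2$. For $j\ge N/k^2$, the
number of $z$ of weight $j$ is at most
$N^k(QN^k)^{k^2j/N}\le(QN^k)^{2k^2j/N}$. This proves (\ref{code}).

Put $\rho=1-1/q$. Since $|B^z\cap B^{z'}|\le\rho^{\wt(z-z')}|B^z|$, for large
$n$ at least half of each $B^z$ lies in no other $B^{z'}$. This gives the bound
on $|\cQ_n|$.

Clearly $\ex(m,\cQ)\ge\log\ell$. Suppose that $B=\prod_eL_e\subset\cQ_m$ and
$|B|>\ell^r$. For $z\in{\mathcal K}([m])$, let $t(z)$ count the edges with
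$L_e\not\subset C_{z(e)}$, and let $t'(z)$ count those with
$L_e\subsetneq C_{z(e)}$. Then $\ell^r<|B|\le\ell^rq^{t(z)}\rho^{t'(z)}$. Hence
$t(z)\ge1$ and $t(z)+t'(z)\le c't(z)$, where $c'=1+q\ln q$. If $z_0$ minimizes
$t$, it follows that $\wt(z-z_0)\le2c't(z)$ for all $z$. The boxes $B^z$ cover
$B$, so
$$1\le\sum_z\frac{|B\cap B^z|}{|B|}\le\sum_z\rho^{t(z)}
\le\rho+\sum_{z\ne z_0}\rho^{\wt(z-z_0)/(2c')}.$$
For large $m$ this contradicts (\ref{code}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{curve}]
Fix $p$, $\beta\ge1$ and $h>(c+\log Z_\beta(p))/\beta$. Put
$\Delta_j=j^\beta-(j-1)^\beta$ and $\theta=2qr2^{-\beta hr}$. The $\Delta_j$ are
non-decreasing, so
\begin{equation}\label{incr}
\sum_{j\in L}\Delta_j\ge|L|^\beta\qquad\text{for all }L\subset C.
\end{equation}
Form a family ${\mathcal F}$ by taking each $(k,C)$-graph $x$ on $[m]$
independently with probability $\min\{1,\theta\prod_e\Delta_{x_e}\}$. By
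(\ref{incr}), a box $B$ with $|B|\ge2^{hr}$ misses ${\mathcal F}$ with
probability at most $\exp(-\theta|B|^\beta)\le{\rm e}^{-2qr}$. There are at most
$2^{qr}$ boxes. Also, the expected $p^{\otimes r}$-measure of ${\mathcal F}$ is at
most $\theta Z_\beta(p)^r$. So we can fix an ${\mathcal F}$ that meets every box
of size at least $2^{hr}$ and has measure at most $2\theta Z_\beta(p)^r$.

Let $\cP$ consist of the $(k,C)$-graphs in which no $m$ vertices induce a copy
of a member of ${\mathcal F}$. Color the edges on $[n]$ independently according
to $p$. As $n^m=2^{(c+o(1))r}$, the probability of leaving $\cP$ is at most
$2n^m\theta Z_\beta(p)^r=o(1)$. By the law of large numbers, an event of
probability $1-o(1)$ contains at least $2^{(\Ent(p)-o(1))\binom nk}$ colorings.
Since $\ex(m,\cP)\le h$, we get $\gap(n,m)\ge\Ent(p)-h-o(1)$. Now take the
supremum over $p$, $\beta$ and $h$.
\end{proof}

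\begin{proof}[Proof of the lower bound in Theorem \ref{all}]
Let $\cP$ be the property of having no monochromatic $m$-set. In a good box on
$[m]$ no color lies in all lists. So $\sum_e(q-|L_e|)\ge q$, and the box has
size at most $q^r/{\rm e}$. Thus $\ex(m,\cP)\le\log q-(\log{\rm e})/r$.

We count as in Spencer's bound for Ramsey numbers \cite{Sp}. We use the local
lemma in the following form \cite[Lemma 5.1.1]{AS}. If each of $E$ events has
probability at most $x(1-x)^D$ and is independent of all but at most $D$ of the
others, then with probability at least $(1-x)^E$ none occurs.

In a uniformly random coloring, an $m$-set is monochromatic with probability
$q^{1-r}$. We may take $D=r\binom{n-k}{m-k}$, which is at most $q^{r-1}/4$ when
$n\le q^d/(4r)$, and $x=2q^{1-r}$. Then
$$\log|\cP_n|\ge\binom nk\log q-2x\binom nm\ge\binom nk\Big(\log q-\frac1{r^2}\Big).$$
Since $r\ge3$, we get $\gap(n,m)\ge(\log{\rm e}-1/r)/r\ge1/r$.
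\end{proof}

\section{Proof of the Lemmas}\label{lemmas}
\begin{proof}[Proof of Lemma \ref{list1}]
The computation follows the usual proof of the P\'olya--Knopp inequality.
The map $z\mapsto\sum_x\min\{p(x),z\}$ is an increasing bijection from
$[0,\max p]$ to $[0,1]$. Let $z(v)$ be its inverse, and put
$L(v)=\{x:p(x)>z(v)\}$ for $0<v<1$. Then $z(v)=\int_0^v|L(v')|^{-1}dv'$.
Changing variables, we find
$$\int_0^1\frac{\one_{x\in L(v)}}{|L(v)|}\,dv=p(x),\qquad
-\int_0^1\ln z(v)\,dv=-\sum_x\int_0^{p(x)}\ln z\,dz=1+\Ent(p)\ln2.$$
By Jensen's inequality, $-\ln z(v)\le-\ln v+\frac1v\int_0^v\ln|L(v')|\,dv'$.
Integrating over $v$ gives
$$\Ent(p)\le\int_0^1\log|L(v)|\,\ln(1/v)\,dv.$$
Choose $v$ with density $\ln(1/v)$, and set $L=L(v)$ and $w=|L|\ln(1/v)$. The
first identity above is (\ref{scheme}), and $\ln(1/v)$ has density $u{\rm e}^{-u}$.
\end{proof}

For this scheme, (\ref{scheme}), (\ref{incr}) and Jensen's inequality give
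$$Z_\beta(p)\ge\Ex[|L|^\beta/w]\ge2^{\beta\Ent(p)-\Ex\log w}.$$
Also $\Ex\ln w\le\ln q+1-\gamma_0$, where $\gamma_0$ is Euler's constant. Hence
$\kappa_q\le{\rm e}^{1-\gamma_0}q<1.53q$. Taking $p$ uniform shows $\kappa_q\ge q$.

\begin{proof}[Proof of Lemma \ref{list2}]
The simplex is compact and $\|w\|_t$ is non-decreasing in $t$. So it suffices to
find $t$ and $M$ that work in a neighborhood of a given $p^0$. Relabel the
colors so that $p^0_1\ge\dots\ge p^0_q$, and put $p^0_{q+1}=0$. Let $[\ell]$ be
the support of $p^0$. Write $Z_\beta=Z_\beta(p^0)$ and
$h=\Ent(p^0)-\Gamma_q(c)$, so that $h\le\log\ell$. By the definition of $\Gamma_q$,
\begin{equation}\label{dual}
\beta h-\log Z_\beta\le c\qquad(\beta\ge1).
\end{equation}
In particular $h\le c$, since $Z_1=1$.

{\it Case 1: $h<\log\ell$.}
We first find a scheme for $p^0$, taking finitely many values, with
$\Ex\log|L|>h$ and $\Ex\log w<c+\epsilon/2$. Summation by parts gives
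$Z_\beta=\sum_j(p^0_j-p^0_{j+1})j^\beta$. Take
$$(L,w)=([j],\,j^\beta/Z_\beta)\quad\text{with probability }
(p^0_j-p^0_{j+1})j^\beta/Z_\beta.$$
This is a scheme for $p^0$. The function $f(\beta)=\Ex\log|L|$ is continuous and
tends to $\log\ell$ as $\beta\to\infty$, and
$\Ex\log w=\beta f(\beta)-\log Z_\beta$.

If $f(1)\le h$, then $|L|$ is not constant, so $f$ is strictly increasing. By
(\ref{dual}), any $\beta$ slightly larger than the solution of $f(\beta)=h$ will
do. If $f(1)>h$, mix the scheme for $\beta=1$ with the trivial scheme. Both have
$w=|L|$, so $\Ex\log w=\Ex\log|L|$, and this number can be given any value in
$[0,f(1)]$. Choose a value in $(h,c+\epsilon/2)$.

Since $\log\|w\|_t\to\Ex\log w$ as $t\to0$, we can fix $t\le1$ with
$\|w\|_t\le2^{c+\epsilon/2}$. For $p$ near $p^0$ we have
$p\ge2^{-\epsilon/2}p^0$, so $(L,2^{\epsilon/2}w)$ is a scheme for $p$. Mix it
with the trivial scheme for $p$, giving the latter a small fixed probability.
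Then (b) and (c) hold for a suitable $M$. Property (a) holds near $p^0$ because
the inequality $\Ex\log|L|>h$ was strict.

{\it Case 2: $h=\log\ell$.}
Now $p^0$ is uniform on $[\ell]$, and $\ell\le2^c$. Put $\chi=1/(2T+2)$, and let
$p$ be near $p^0$. For each $x>\ell$ with $p_x>0$, take
$$(L,w)=([\ell]\cup\{x\},\,p_x^{-\chi})\quad\text{with probability }p_x^{1-\chi}.$$
With the remaining probability take $(L,w)=([\ell],2^{\epsilon/2}\ell)$.

Condition (\ref{scheme}) holds with equality for $x>\ell$. For $x\le\ell$ its
left side is at most $\sum_{y>\ell}p_y+2^{-\epsilon/2}/\ell$, which is at most
$p_x$ near $p^0$. Next, near $p^0$,
$$\Ent(p)\le\log\ell+\sum_{x>\ell}p_x\log\frac{\rm e}{p_x}
\le\log\ell+\log\Big(1+\frac1\ell\Big)\sum_{x>\ell}p_x^{1-\chi}=\Ex\log|L|.$$
This gives (a). Also
$\Ex w^T\le(2^{\epsilon/2}\ell)^T+\sum_{x>\ell}p_x^{1/2}\le2^{(c+\epsilon)T}$
near $p^0$, which gives (b) with $t=1$. Property (c) is clear.
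\end{proof}

\begin{proof}[Proof of Lemma \ref{ML}]
We may assume $\delta<\infty$. The proof has three steps.

{\it Step 1: measures on forbidden graphs.}
For an $m$-set $I\subset W$, consider the measures on $B_I\setminus\cP$ that give
mass at most $1/|L_e|$ to $\{x:x_e=j\}$, for all $e\subset I$ and $j\in L_e$. Let
$\nu_I$ be one of largest total mass $|\nu_I|$, chosen as a function of the
lists. Then $|\nu_I|\le1$.

Call $(e,j)$ saturated if its constraint is tight. By maximality, every member
of $B_I\setminus\cP$ uses a saturated pair. At most a proportion $|\nu_I|$ of
each list is saturated. So deleting the saturated colors leaves a good box,
unless a list becomes empty, and at least $(1-r|\nu_I|)|B_I|$ graphs remain.
Thus $\dft(B_I)\le r|\nu_I|$.

Call $I$ tame if $\Pi_J\le KR^{|J|-k}$ for all $J\subset I$ with $|J|\ge k$. By
spread, (\ref{tail}) and the bound $\binom mj\le rm^{j-k}$,
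$$\Prob[U\text{ is not tame}]\le\sum_{j=k}^m\binom mj\alpha^{-j}\tau
\Big(\frac\alpha{2m}\Big)^{j-k}\le2r\alpha^{-k}\tau.$$
Define deterministic measures and their total mass by
$$\bar\nu_I(x):=\Ex\big[\one_{U=I}\,\one_{I\text{ tame}}\,\nu_I(x)\big],
\qquad\sigma:=\sum_I|\bar\nu_I|.$$
Then $\Ex\,\dft(B_U)\le r\sigma+2r^2\alpha^{-k}\tau$. It remains to prove
\begin{equation}\label{goal}
\sigma\le{\rm e}\,r^2d\,\alpha^{-k}K\delta.
\end{equation}

Let $k\le j=|J|\le m$, and let $y$ be a $(k,C)$-graph on $J$. If $I\supset J$ is
tame, then
$$\nu_I(x|_J=y)\le\frac{\one_{y\in B_J}}{\max_{e\subset J}|L_e|}
\le KR^{j-k}\prod_{e\subset J}\frac{\one_{y_e\in L_e}}{w_e}.$$
We use spread, then independence and (\ref{scheme}), and the bound
$\binom mj/\binom Nj\le r(m/N)^{j-k}/\binom Nk$. This gives
\begin{equation}\label{key}
\sum_{I\supset J}\bar\nu_I(x|_J=y)\le\frac{rK\alpha^{-k}}{\binom Nk}
\Big(\frac{Rm}{\alpha N}\Big)^{j-k}\prod_{e\subset J}p_e(y_e).
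\end{equation}

{\it Step 2: a coupling.}
Put $p'_e=(1-1/d)p_e$. Regard $p'_e$ as a distribution on $C\cup\{*\}$ by giving
mass $1/d$ to a blank symbol $*$. Order the edges, and let $\mu_e$ be the
conditional law of $X_e$ given the colors of the earlier edges. Generate the
pairs $(X_e,Y_e)$ one at a time, from a maximal coupling of $\mu_e$ and $p'_e$.
Then $X$ has law $\mu$, and the $Y_e$ are independent with laws $p'_e$. Let
${\mathcal D}=\{e:Y_e\notin\{X_e,*\}\}$.

For $0\le z\le1$ we have
$$1-\frac1d-z\le\frac d4(1-z)^2\le\frac d2(z\ln z-z+1),$$
and the right side is non-negative for all $z\ge0$. Apply this with
$z=\mu_e(x)/p_e(x)$. Given the past, the probability that $e\in{\mathcal D}$ is
$$\sum_{x\in C}\max\{p'_e(x)-\mu_e(x),0\}\le\frac d2\KL(\mu_e\|p_e).$$
By the chain rule for relative entropy, $\Ex|{\mathcal D}|\le\frac d2\delta\binom Nk$.

{\it Step 3: the second moment.}
For an $m$-set $I$ put
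$$\omega_I=\bar\nu_I(Y|_I)\Big/\prod_{e\subset I}p'_e(Y_e),$$
with $\omega_I=0$ if $Y|_I$ contains a blank. By (\ref{key}) with $J=I$, the
measure $\bar\nu_I$ vanishes wherever $\prod_ep_e$ does. So
$\Ex\omega_I=|\bar\nu_I|$. If $\omega_I>0$, then $Y|_I\notin\cP$, whereas
$X|_I\in\cP$ by heredity. Hence $I$ contains an edge of ${\mathcal D}$. With
$\lambda_e=\sum_{I\supset e}\omega_I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sigma^2\le\Big(\Ex\sum_{e\in{\mathcal D}}\lambda_e\Big)^2
\le\Ex|{\mathcal D}|\cdot\sum_e\Ex\lambda_e^2.
\end{equation}

If $I\cap I'=J$ and $|J|=j\ge k$, then by independence
$$\Ex\,\omega_I\omega_{I'}=\sum_y
\frac{\bar\nu_I(x|_J=y)\,\bar\nu_{I'}(x|_J=y)}{\prod_{f\subset J}p'_f(y_f)},$$
where terms with denominator zero are omitted. By (\ref{elem}) and $d\ge2$, we
have $(1-1/d)^{-\binom jk}\le2\cdot4^{j-k}$. Fix $e\subset I$. Sum over $I'$ using
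(\ref{key}), and then over the sets $J$ with $e\subset J\subset I$. We obtain
$$\Ex\,\omega_I\lambda_e\le|\bar\nu_I|\,\frac{2rK\alpha^{-k}}{\binom Nk}
\Big(1+\frac{4Rm}{\alpha N}\Big)^{m-k}
\le|\bar\nu_I|\,\frac{2{\rm e}\,rK\alpha^{-k}}{\binom Nk}.$$
Summing over $I$ and $e\subset I$ gives
$\sum_e\Ex\lambda_e^2\le2{\rm e}\,r^2K\alpha^{-k}\sigma/\binom Nk$. Together with
(\ref{CS}) and Step 2, this proves (\ref{goal}).
\end{proof}

\end{document}
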